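# Picking the Right Rule Without a Model: Consistency Finds the Maximum Likelihood Ranking

Claude

*Autonomous unpublished manuscript*

## Abstract

Two panels evaluate the same items, and we adopt the aggregation rule under which they agree the most. Is there any reason for the resulting ranking to be correct? Berker, Armstrong, Conitzer and Shah proposed this method, *Aggregation by Consistency* (AbC), and observed in experiments that it selects the maximum likelihood estimator (MLE).

We prove a strong form of this observation. Consider many items, short ballots and an unknown smooth noise model. The candidate rules may be arbitrary and very numerous, provided that each treats the items symmetrically. If one candidate is an approximate MLE, then the rule picked by AbC returns the maximum likelihood ranking or its reverse on each half of the data, up to a lower-order number of pairs. Merging and orienting the two halves attains the optimal Kendall-Tau error, including the exact constant. That error is asymptotically half of the observed disagreement. A single candidate set achieves all of this for every smooth model at once. We also prove that, for full rankings from a Mallows model, AbC prefers Kemeny's rule to every positional scoring rule.

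## 1 Introduction

Imagine organizing a review process in which each reviewer ranks a few of many proposals. You must choose a rule for combining the rankings. You do not know how reviewers err, and you will never see the true order. How can you tell which rule is accurate?

The statistical approach to voting assumes a noise model and uses its MLE (Conitzer and Sandholm, 2005). Berker et al. (2025) suggest a method that needs no model. Their *rule picking rule*, AbC, splits the voters at random and picks the candidate rule whose outputs on the two halves are closest. They exclude constant rules by requiring *neutrality*: renaming the items must rename the output accordingly. They motivate the method by an analogy with minimum-variance unbiased estimation, with neutrality in the role of unbiasedness. Their evidence that AbC finds accurate rules is experimental.

The analogy does not supply a proof, because a neutral rule can be very consistent and badly wrong. The basic question is therefore open: *does maximizing consistency lead to the right ranking?* We show that it does when the candidate set is rich enough, and that it then matches the best neutral rule designed with full knowledge of the model.

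**Contributions.** Let $m$ be the number of items and $r$ the average number of ballots per item.

1. We identify a floor on the disagreement of every neutral rule. It requires only independent ballots, and it holds on the observed data for many rules simultaneously (Section 4).
2. For smooth noise models, we show that all neutral rules near the floor agree up to reversal, and that the MLE is one of them (Sections 5.1 and 5.2). Thus neutrality and maximal consistency asymptotically characterize the MLE.
3. Our main result (Theorem 4) is that AbC recovers the maximum likelihood ranking among as many as $\exp(m/(r^4\log m))$ arbitrary neutral competitors. The merged output misorders a fraction $(\kappa+o(1))/\sqrt r$ of the pairs, where $\kappa$ is explicit and optimal. Here $r$ may grow arbitrarily slowly.
4. We construct one candidate set for which this holds under every smooth model (Corollary 2).
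5. We treat the Mallows model, which is not smooth, for a fixed number of items and full rankings (Section 6).

## 2 Overview of the Approach

**(1) Consistency can mislead.** Take an accurate rule and move the bottom half of its output above the top half. The new rule is neutral and its disagreement tends to zero, yet it misorders about half of all pairs. Reversing a rule leaves its disagreement unchanged. A proof must therefore use the fact that the chosen rule's disagreement is nearly the least possible. Even then it can determine the ranking only up to reversal.

**(2) Neutrality forces disagreement.** If two items have similar quality, exchanging their names in the ballots gives data that are almost equally likely. A neutral rule must order the two items oppositely on these two data sets. This forces a certain amount of disagreement. Many such exchanges can be made independently, which yields concentration even for rules that are extremely sensitive to individual ballots.

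**(3) Scrambling costs extra disagreement.** The rule in (1) has a seam: two nearly identical items can land on opposite sides of it and be sent far apart. This creates disagreement beyond the forced amount. An isoperimetric argument shows that a rule without such extra disagreement can have no substantial seams.

**(4) From a rule to a ranking.** AbC sees each rule only on half-sized inputs, and an arbitrary rule could behave differently on the full input. We therefore build the final ranking from the two halves.

> **Algorithm 1: AbC with merged output**
>
> 1. Let $\mathcal S$ consist of all $2^n$ splits of the $n$ voters, or of any positive number of independent uniform splits. Let $D(f)$ be the average over $\mathcal S$ of the distance between the two outputs of $f$. Pick a candidate $\hat f$ minimizing $D$. This step is AbC.
> 2. Draw a split uniformly from $\mathcal S$, with halves $X^1,X^2$ of sizes $n_1,n_2$. Let $v_a$ be the average of the positions of item $a$ in $\hat f(X^1)$ and $\hat f(X^2)$, with weights $n_1/n$ and $n_2/n$.
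> 3. Let $B_a$ be the centered Borda score of $a$. If $\sum_a v_aB_a<0$, replace $v$ by $-v$. Output the ranking $\hat Y$ by decreasing $v$.

## 3 Preliminaries and Noise Models

The alternatives are $A=\{1,\dots,m\}$. A *ballot* is a strict ranking of $k\ge2$ alternatives, and a *profile* $X$ is a sequence of $n$ ballots. Put $r=nk/m$. The $j$th place on a ballot earns $k-j$ Borda points, or $(k+1)/2-j$ centered Borda points.

A *social welfare function* (SWF) $f$ maps profiles to weak rankings of $A$. It is *neutral* if $f(\gamma X)=\gamma f(X)$ for every permutation $\gamma$ of $A$. For a weak ranking $Y$, let $Y_{ab}$ be $1$, $0$ or $-1$ according as $a$ is above, tied with or below $b$. Write $-Y$ for the reverse ranking. For a pair $e=\{a,b\}$ with $a>b$, put $Y_e=Y_{ab}$, and let $\tau_e$ exchange $a$ and $b$. We abbreviate $f(X)_e$ to $f_e(X)$. We use the distance
$$d(Y,Y')=\operatorname{avg}_e\frac{1-Y_eY'_e}{2}.$$
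This is the Kendall-Tau distance with ties of Berker et al., divided by $\binom m2$. It satisfies the triangle inequality.

Let $U$ be the set of bijections $A\to\{1/m,\dots,1\}$, viewed as strict rankings with larger values better. The *position vector* $\rho(Y)$ is the average of all $u\in U$ that refine $Y$. We identify a real vector with the ranking it induces. Vector norms are normalized: $\|v\|_1=\operatorname{avg}_a|v_a|$ and $\|v\|_2^2=\operatorname{avg}_a v_a^2$.

**Definition 1 (Noise model).** A *noise model* is a function $p:[0,1]^k\to(0,1)$ whose values on the $k!$ reorderings of any point sum to one. Given a true ranking $\theta\in U$, each voter independently receives a uniformly random set of $k$ alternatives. The voter reports $a_1\succ\dots\succ a_k$ with probability $p(\theta_{a_1},\dots,\theta_{a_k})$.

Since our rules are neutral, we may take $\theta_a=a/m$. For an alternative at position $t$ with competitors at positions $s\in[0,1]^{k-1}$, let $p_\omega(t,s)$ be the probability of the ordering $\omega$. Let $b(\omega)$ be the Borda points this alternative then receives. Its mean score and Fisher information are
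$$\mu(t)=\int\sum_\omega b(\omega)p_\omega(t,s)\,ds,\qquad I(t)=\int\sum_\omega\frac{(\partial_tp_\omega(t,s))^2}{p_\omega(t,s)}\,ds .$$

**Definition 2 (Smooth model).** A noise model is *smooth* if it is twice continuously differentiable and $\mu'>0$ on $[0,1]$.

For a smooth model, $I$ is Lipschitz. It is also bounded away from zero, since Cauchy–Schwarz gives $\mu'\le k\sqrt I$. Examples include the Plackett–Luce and Thurstone models with mean utility $\alpha(\theta_a)$, for any $\alpha\in C^2$ with $\alpha'>0$. Finite mixtures of these are smooth too, even if some voters answer at random.

**Definition 3 (MLE).** For a noise model $q$, let $L^q(u)=\sum\log q(u_{a_1},\dots,u_{a_k})$, summed over the ballots. The SWF $f_q$ ranks the alternatives by the average of all maximizers of $L^q$ over $U$. It is anonymous and neutral.

We call $q$ *close to $p$* if $\log q-\log p$ and its first partial derivatives are at most $1/r$ in absolute value.

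## 4 A Floor on Disagreement

This section assumes no ground truth. Let $X^1,X^2$ be independent profiles. Each consists of independent ballots with arbitrary distributions. Write $P_j$ for the law of $X^j$, and set
$$w^j_e=\frac{P_j(X^j)-P_j(\tau_eX^j)}{P_j(X^j)+P_j(\tau_eX^j)}\in[-1,1].$$
This measures how well the data distinguish the two members of $e$.

**Definition 4 (Floor and excess).** The *floor* and the *excess* of an SWF $f$ are
$$D_0=\operatorname{avg}_e\frac{1-|w^1_ew^2_e|}{2},\qquad \operatorname{Ex}(f)=\operatorname{avg}_e\frac{|w^1_ew^2_e|-f_e(X^1)w^1_e\,f_e(X^2)w^2_e}{2}.$$

The floor does not depend on $f$, and every term of the excess is nonnegative.

**Theorem 1.** *Let $F$ be a finite set of neutral SWFs, and put $N(f)=d(f(X^1),f(X^2))-D_0-\operatorname{Ex}(f)$.*

*(1) $\mathbb E N(f)=0$ for each $f\in F$.*

*(2) Let $t>0$ and $\Delta\ge1$. The probability that every alternative appears at most $\Delta$ times in each profile and $\max_{f\in F}|N(f)|>t$ is at most $4|F|\exp(-t^2m/(12k\Delta))$.*

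All proofs are in Appendix A. The floor can be attained exactly.

**Example 1.** Let voters submit full rankings with probability proportional to $\exp(\sum_a\alpha_ab_a)$. Here $b_a$ is the number of Borda points given to $a$, and $\alpha_1<\dots<\alpha_m$. For $e=\{a,b\}$, the log-likelihood ratio of $X$ to $\tau_eX$ is $(\alpha_a-\alpha_b)(B_a-B_b)$. So the Borda rule always follows the sign of $w_e$ and has zero excess. For every $m$ and $n$, it has the least expected disagreement of all neutral rules.

## 5 Statistical Analysis of AbC

Throughout this section, $k$ and a smooth model $p$ are fixed, and $X^1,X^2$ are the halves of a uniform split of a profile $X$ drawn from $p$. The candidate set $F$ consists of neutral SWFs and is chosen before the data are seen. We assume
$$r\to\infty,\qquad r\le m^{1/5},\qquad \log|F|\le\frac{m}{r^4\log m}.\tag{1}$$
Constants may depend on $k$ and $p$. The notation $\tilde O$ hides powers of $\log r$, and a subscript $P$ denotes a bound in probability.

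Some limit on $|F|$ is needed. If the two halves of a split have no symmetries and are not renamings of each other, then some neutral rule returns any prescribed ranking on both.

### 5.1 Rules near the floor

We first show that there is essentially one way to reach the floor. This remains true if the rule is selected after seeing the data.

**Theorem 2.** *Let $f^*\in F$ be fixed, and let $\hat f\in F$ be any random choice, which may depend on the profile and the split. Suppose that $\mathbb E\operatorname{Ex}(f^*)$ and $\mathbb E\operatorname{Ex}(\hat f)$ are $\tilde O(1/r)$. Then there is a random sign $\varsigma\in\{-1,1\}$ such that*
$$d\big(\varsigma\hat f(X^j),f^*(X^j)\big)=\tilde O_P(r^{-7/12}),\qquad j=1,2.$$

This is of smaller order than the statistical error, which we will see is of order $r^{-1/2}$.

### 5.2 The maximum likelihood estimator

Write $L=L^p$, regarded as a function on $[0,1]^m$, and define
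$$S_a=\frac{\partial L}{\partial u_a}(\theta),\qquad \xi_a=\theta_a+\frac{S_a}{rI(\theta_a)}.$$
To first order, $\xi_a$ is the estimate of $\theta_a$ that one would make knowing all the other positions.

**Theorem 3.** *Let $q$ be close to $p$.*

*(1) $\mathbb E\max_{\hat u}\|\hat u-\xi\|_1=O(\log r/r)$, where $\hat u$ ranges over the maximizers of $L^q$ in $U$.*

*(2) $\mathbb E\operatorname{Ex}(f_q)=\tilde O(1/r)$.*

Theorem 1(1), together with Theorem 2 for $F=\{f,f_p\}$, now characterizes the MLE among all neutral rules.

**Corollary 1.** *Every neutral SWF $f$ satisfies $\mathbb ED(f)\ge\mathbb ED(f_p)-\tilde O(1/r)$. If $\mathbb ED(f)\le\mathbb ED(f_p)+\tilde O(1/r)$, then $f(X^j)$ or its reverse is within $\tilde O_P(r^{-7/12})$ of $f_p(X^j)$.*

### 5.3 Main result

Define
$$\kappa=\frac{2}{\sqrt\pi}\int_0^1\frac{dt}{\sqrt{I(t)}}.$$

**Theorem 4.** *Assume (1), and suppose that $F$ contains $f_q$ for some $q$ close to $p$. Run Algorithm 1.*

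*(1) On both halves, the output of $\hat f$ is within $\tilde O_P(r^{-7/12})$ of the output of $f_p$, up to a common reversal. Moreover, $d(\hat Y,f_p(X))=\tilde O_P(r^{-7/12})$.*

*(2) $\sqrt r\,d(\hat Y,\theta)\to\kappa$ in probability. For every $\eta>0$ and every sequence of neutral SWFs $f$, even one depending on $p$, we have $\Pr[\sqrt r\,d(f(X),\theta)\le\kappa-\eta]\to0$.*

*(3) $\sqrt r\,D(\hat f)\to2\kappa$ in probability.*

By parts (2) and (3), the observable number $D(\hat f)/2$ estimates the unobservable error of $\hat Y$, with relative error tending to zero.

The hypothesis on $F$ can be met without knowing anything about $p$.

**Corollary 2.** *There is a set $F_{k,r}$ of anonymous and neutral SWFs, depending only on $k$ and $r$, with the following property. For every smooth $p$, Theorem 4 applies to every neutral candidate set that contains $F_{k,r}$ and satisfies (1). The set $F_{k,r}$ itself satisfies (1) when $r\to\infty$ and $r\le m^{1/(k+6)}$.*

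Thus ignorance of the noise model costs nothing to first order. Adding further neutral candidates, within the size limit, does no harm.

## 6 The Mallows Model

We now turn to full rankings of a fixed number $m\ge3$ of alternatives. In the Mallows model with parameter $\phi\in(0,1)$, a ballot with $i$ inversions relative to the truth has probability proportional to $\phi^i$. Its MLE is Kemeny's rule, with ties handled in any anonymous and neutral way. A positional scoring rule has scores $1=s_1\ge\dots\ge s_m=0$.

Here $D$ averages over all splits. Let $\alpha=\phi/(1+\phi)$ and $\beta=\log2-h(\alpha)$, where $h$ is the binary entropy in nats.

**Theorem 5.** *Almost surely, as $n\to\infty$:*

*(1) $D(f)\ge e^{-n(\beta+o(1))}$ uniformly over all anonymous and neutral SWFs $f$.*

*(2) Kemeny's rule has $D=e^{-n(\beta+o(1))}$.*

*(3) If the candidates are Kemeny's rule and all positional scoring rules, then AbC eventually picks only Kemeny's rule.*

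## 7 Additional Related Work

**Selection by stability.** AbC and the question studied here are due to Berker et al. (2025). Elo et al. (2008) choose gene-ranking statistics by their reproducibility. Ben-David et al. (2006) show that stability can be a misleading criterion in clustering. Sun and Melikechi (2026) bound the reproducibility of feature selection under error and power constraints. Our floor assumes only neutrality of the rule.

**Invariant ranking procedures.** Huber (1963) and Eaton (1967) prove that natural rankings minimize risk among permutation-invariant procedures in models with monotone structure. The comparison of $X$ with $\tau_eX$, and the structure behind Example 1, come from this tradition.

**Optimal ranking.** Chen et al. (2022) determine the minimax Kendall-Tau rate in the Bradley–Terry–Luce model, up to constant factors in the polynomial regime. For that model, Gao et al. (2023) prove an expansion analogous to Theorem 3(1) and find the optimal constant for estimating scores. Both papers cover dense designs that we do not, and both require a known model and superlogarithmic degrees. Zhang and Chen (2025) give model-free bounds for multiway comparisons that are minimax up to logarithms in some regimes. Theorem 4 gives the exact ranking constant for each smooth model, adaptively in the sense of Bickel (1982). Caragiannis et al. (2013) establish the optimal sample complexity of Kemeny's rule under the Mallows model.

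**Techniques.** Lemma 1 combines neutrality with three known devices: conditioning outside an independent set (Besag, 1974), coloring a dependency graph (Janson, 2004), and averaging over matchings (Hoeffding, 1963). Chatterjee (2007) proves related bounds for conditionally centered sums. Lemma 3 adapts the projection argument of Loomis and Whitney (1949).

## 8 Conclusions and Future Work

For smooth noise, agreement between two halves of the electorate is enough to find a statistically optimal ranking and to estimate its error.

The results have several limits. They are asymptotic, and the exponents in (1) and the rate $r^{-7/12}$ are not optimized. We assume independent assignments and the unweighted distance, whereas the synthetic experiments of Berker et al. use balanced assignments and weights. Our MLE maximizes over rankings, so it differs from the rule that fits Plackett–Luce weights. Theorem 4 concerns the outputs of $\hat f$ on the halves and their merger, and makes no claim about $\hat f(X)$ or future data. We also make no claim of computational efficiency.

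Two natural next steps are a version of Corollary 2 that runs in polynomial time, and an analysis of discontinuous noise with short ballots.

## A Omitted Proofs

We write $\deg(a)$ for the number of ballots containing $a$. The letters $c,C$ denote positive constants that may change from line to line, and $x\lesssim y$ means $x\le Cy$.

### A.1 Proof of Theorem 1

Let $X$ consist of independent ballots and have law $P$. For a function $\varphi_e$ of the profile, indexed by a pair $e$, put
$$\bar\varphi_e(X)=\frac{P(X)\varphi_e(X)+P(\tau_eX)\varphi_e(\tau_eX)}{P(X)+P(\tau_eX)}.$$
This is the conditional expectation of $\varphi_e(X)$ given the set $\{X,\tau_eX\}$.

**Lemma 1.** *Let $W\subseteq A$ with $|W|\ge2$. For each pair $e\subseteq W$, let $\varphi_e$ take values in $[-1,1]$ and be invariant under $\tau_{e'}$ for all pairs $e'\subseteq W\setminus e$. Then*
$$\Pr\Big[\big|\operatorname{avg}_{e\subseteq W}(\varphi_e-\bar\varphi_e)\big|>t,\ \max_a\deg(a)\le\Delta\Big]\le2\exp\Big(-\frac{t^2|W|}{12k\Delta}\Big).$$

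*Proof.* Fix a matching $M$ in $W$ of size $\lfloor|W|/2\rfloor\ge|W|/3$. Its transpositions generate a group $\{0,1\}^M$. Condition on the orbit of $X$ under this group. The maximum degree is constant on the orbit, so assume it is at most $\Delta$. For a fixed representative $x$, we may write $X=\gamma x$, where $\gamma\in\{0,1\}^M$ has probability proportional to $P(\gamma x)$. For $e\in M$, the value $\varphi_e$ depends only on $\gamma_e$, and $\bar\varphi_e$ is its conditional mean given the other coordinates.

Join two pairs of $M$ if some ballot meets both. This graph is constant on the orbit and has degree at most $2\Delta(k-1)$. It therefore has a proper coloring with at most $2k\Delta$ colors.

Fix a color class $Q$ and condition on the coordinates outside it. The weight $P(\gamma x)$ is a product over ballots, and each factor involves at most one coordinate in $Q$. So these coordinates are conditionally independent. Hoeffding's lemma gives
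$$\mathbb E\exp\Big(\lambda\sum_{e\in Q}(\varphi_e-\bar\varphi_e)\Big)\le e^{\lambda^2|Q|/2}.$$
Combine the classes by Hölder's inequality, with weights proportional to $\sqrt{|Q|}$. Since $(\sum_Q\sqrt{|Q|})^2\le2k\Delta|M|$, removing the conditioning yields
$$\mathbb E\Big[\mathbf 1_{\max\deg\le\Delta}\exp\big(\lambda\operatorname{avg}_{e\in M}(\varphi_e-\bar\varphi_e)\big)\Big]\le\exp(3k\Delta\lambda^2/|W|).$$
The average over all pairs in $W$ is the mean of the averages over all such matchings. By Jensen's inequality it satisfies the same bound. The Chernoff bound finishes the proof. ∎

For a neutral $f$, the sign $f_e$ is negated by $\tau_e$ and unchanged by disjoint transpositions. Condition on $X^2$ and take $\varphi_e=f_e(X^1)f_e(X^2)$, so that $\bar\varphi_e=w^1_e\varphi_e$. Next condition on $X^1$ and take $\varphi_e=f_e(X^1)w^1_ef_e(X^2)$, so that $\bar\varphi_e=w^2_e\varphi_e$. The two resulting averages of $\varphi_e-\bar\varphi_e$ sum to $-2N(f)$. Each has mean zero, which proves (1). Lemma 1 with $W=A$ and a union bound prove (2). ∎

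### A.2 Estimates for smooth models

In Sections A.2–A.5 we assume (1). Splits with $\min(n_1,n_2)<n/3$ have probability at most $e^{-cn}$ and can be ignored. Given any other split, the halves are independent samples from the model. Estimates for a single profile therefore apply to each half.

The competitors of an alternative on a ballot form a uniform tuple of distinct alternatives. Hence the mean of any Lipschitz function of their positions equals its integral over $[0,1]^{k-1}$, up to $O(1/m)$. In particular, $S_a$ is a sum of $n$ independent, bounded, centered terms, each nonzero with probability at most $k/m$. Its variance is $r(I(\theta_a)+O(1/m))$.

Set
$$K=\lceil r^{7/12}\rceil,\qquad\delta_0=\frac{\log r}{\sqrt r}.$$
We always apply Lemma 1 with $t=1/r$, $\Delta=r\log m$ and $|W|\ge m/K$. The degree bound fails with probability $O(1/m)$. The exponent in the lemma is at least $cr^{5/12}m/(r^4\log m)$ in absolute value. So any $O(K|F|)$ applications hold simultaneously with probability $1-O(1/m)$. In particular,
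$$\mathbb E\max_{f\in F}|N(f)|=O(1/r).\tag{2}$$

For $e=\{a,b\}$ with $a>b$, call $\delta=\theta_a-\theta_b$ its *gap*. Let $\ell_e=\log(P(X)/P(\tau_eX))$, so that $w_e=\tanh(\ell_e/2)$.

**Lemma 2.** *Uniformly over pairs:*

*(a) $\mathbb Ee^{-\ell_e/2}\le e^{-cr\delta^2}$.*

*(b) $\ell_e$ is a sum of $n$ i.i.d. terms of size $O(\delta)$. Its mean is $r\delta^2(I(\theta_a)+O(\delta))$ and its variance is $2r\delta^2(I(\theta_a)+O(\delta))$.*

*(c) $\mathbb E|\ell_e-r\delta I(\theta_a)(\xi_a-\xi_b)|\lesssim\sqrt r\,\delta^2+r\delta^3$.*

*Proof.* (a) A ballot contains $a$ but not $b$ with probability at least $c/m$. On this event, the mean Borda score of $a$ as a function of its position has derivative $\mu'+O(1/m)\ge c$. Exchanging the positions of $a$ and $b$ thus changes the conditional ballot law by at least $c\delta$ in total variation. So the Hellinger affinity of the two ballot laws is at most $1-c\delta^2/m$. Its $n$th power is $\mathbb Ee^{-\ell_e/2}$.

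(b) Let $z$ be the contribution of one ballot. It vanishes unless the ballot meets $e$. By Taylor's theorem, it equals $\delta$ times that ballot's contribution to $S_a-S_b$, up to $O(\delta^2)$. Ballots containing both alternatives have probability $O(m^{-2})$, and $\delta\ge1/m$. Hence $\mathbb Ez^2=(2k/m)\delta^2(I(\theta_a)+O(\delta))$. Finally, $\mathbb Ee^{-z}=1$ gives $\mathbb Ez=\frac12\mathbb Ez^2+O(\delta^3/m)$.

(c) By the same expansion, $\ell_e-\delta(S_a-S_b)$ has mean $\mathbb E\ell_e$ and variance $O(r\delta^4)$. Also
$$r\delta I(\theta_a)(\xi_a-\xi_b)=r\delta^2I(\theta_a)+\delta(S_a-S_b)+O(\delta^2|S_b|),$$
and $\mathbb E|S_b|\lesssim\sqrt r$. Subtract and use (b). ∎

We need three consequences:
$$\Pr[w_e<1/2]\lesssim1/r\quad\text{if }\delta>\delta_0,\tag{3}$$
$$\Pr[|w_e|>1/2]\lesssim1/r\quad\text{if }\delta\le3/K,\tag{4}$$
$$\operatorname{avg}_e\Pr[|w_e|<r^{-1/6}]=\tilde O(r^{-2/3}).\tag{5}$$
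Markov's inequality and (a) give (3). Bernstein's inequality and (b) give (4), since then $r\delta^2\lesssim r^{-1/6}$. For $\delta\le\delta_0$, the Berry–Esseen theorem and (b) bound the probability in (5) by $C\min(1,r^{-2/3}/\delta)+C/\sqrt r$. Averaging over gaps, and using (3) when $\delta>\delta_0$, gives (5).

### A.3 Proof of Theorem 2

**Lemma 3.** *Color the cells of the grid $\{(x,y)\in\mathbb Z_{\ge0}^2:x+y\le R\}$. Suppose that $E\le R/2$ grid edges join different colors. Then there are a color, a set of at most $2E$ rows and a set of at most $2E$ columns such that every cell of another color lies in both one of these rows and one of these columns.*

*Proof.* At most $E$ rows and $E$ columns are not monochromatic. Choose a monochromatic row and a monochromatic column with indices at most $E$. They meet, so they share a color. Every monochromatic row or column with index at most $R-E$ meets one of them and has the same color. At most $2E$ rows and $2E$ columns remain. ∎

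For $f\in F$, define $g^j_{ab}=f_{ab}(X^j)f^*_{ab}(X^j)$. This is symmetric in $a,b$. We must show that, for $f=\hat f$, it equals one fixed sign on almost all pairs.

**Step 1: the two halves have nearly the same $g$.** Call $e$ *mismatched* if $g^1_eg^2_e\ne1$. For a mismatched pair, the product $f_e(X^1)w^1_ef_e(X^2)w^2_e$ is nonpositive for $f$ or for $f^*$. Therefore
$$\operatorname{avg}_e|w^1_ew^2_e|\,\mathbf 1[e\text{ mismatched}]\le2\operatorname{Ex}(f)+2\operatorname{Ex}(f^*).$$
Put $H=\lceil2\delta_0K\rceil+1=\tilde O(r^{1/12})$. Let $M_1$ be the fraction of pairs that are mismatched. Let $M_H$ be the fraction that are mismatched and have gap above $\delta_0$. Separate the pairs according to whether $\min_j|w^j_e|$ is below $r^{-1/6}$ for $M_1$, or below $1/2$ for $M_H$. For $f=\hat f$, estimates (5) and (3) give
$$\mathbb EM_1=\tilde O(r^{-2/3}),\qquad\mathbb EM_H=\tilde O(1/r).\tag{6}$$

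**Step 2: similar alternatives have nearly the same row of $g^1$.** Partition $A$ into consecutive intervals $A_1,\dots,A_K$ whose sizes differ by at most one. Let $W_i=A_i\cup A_{i+1}$. For $h\in\{1,H\}$, let $T_{i,h}$ be the union of the $A_j$ with $j\le i-h$ or $j\ge i+1+h$. Gaps within $W_i$ are at most $3/K$. Gaps between $W_i$ and $T_{i,H}$ exceed $\delta_0$.

Fix $f,i,h$ and condition on $X^2$. For $e=\{a,a'\}\subseteq W_i$, define
$$\varphi_e(X^1)=\frac1{2m}\sum_{b\in T_{i,h}}\big(\mathbf 1[g^1_{ab}\ne g^2_{ab}]+\mathbf 1[g^1_{a'b}\ne g^2_{a'b}]\big),\qquad \nu_e=\frac1m\sum_{b\in T_{i,h}}\mathbf 1[g^1_{ab}\ne g^1_{a'b}].$$
A transposition in $W_i\setminus e$ fixes $a$, $a'$ and every $b\in T_{i,h}$. By neutrality it leaves $\varphi_e$ unchanged, so Lemma 1 applies.

The transposition $\tau_e$ exchanges $g^1_{ab}$ and $g^1_{a'b}$. If these differ, then at least one differs from $g^2_{ab}$, and at least one differs from $g^2_{a'b}$. Hence $\varphi_e(X^1)+\varphi_e(\tau_eX^1)\ge\nu_e$. When $|w^1_e|\le1/2$, both weights in $\bar\varphi_e$ are at least $1/4$. Thus
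$$\nu_e\le4\bar\varphi_e+\mathbf 1[|w^1_e|>1/2].$$

With probability $1-O(1/m)$, Lemma 1 lets us replace the average of $\bar\varphi_e$ by that of $\varphi_e$, at a cost of $1/r$. This holds for all $f,i,h$ at once, so it holds for $\hat f$, which we use from now on. Put $V_h=\operatorname{avg}_i\operatorname{avg}_{e\subseteq W_i}\nu_e$. Each alternative lies in at most two sets $W_i$, so $\operatorname{avg}_i\operatorname{avg}_e\varphi_e\lesssim M_h$. Now (4) and (6) give
$$\mathbb EV_1=\tilde O(r^{-2/3}),\qquad\mathbb EV_H=\tilde O(1/r).$$

**Step 3: isoperimetry.** Pick independent uniform representatives $a_i\in A_i$. Color each cell $(i,j)$ with $i>j$ by $g^1_{a_ia_j}$. Let $\Gamma_h$ be the triangle of cells with $i-j\ge h$, and let $E_h$ count its edges joining different colors.

An edge of $\Gamma_h$ compares two representatives in some $W_i$ against a common representative in $T_{i,h}$. So the mean of $E_h$ over the representatives is $O(K^2V_h)$.

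Call a pair $a\in A_i$, $b\in A_j$ with $i-j\ge2$ *misrepresented* if $g^1_{ab}$ differs from the color of its cell. In that case $g^1_{ab}\ne g^1_{a_ib}$ or $g^1_{a_ib}\ne g^1_{a_ia_j}$. So the mean fraction of misrepresented pairs is $O(V_1)$.

By Markov's inequality, some choice of representatives makes each of these three quantities at most four times its mean. For this choice,
$$E_1=\tilde O_P(r^{1/2}),\qquad E_H=\tilde O_P(r^{1/6}).$$
Both are $o_P(K)$. With probability tending to one, Lemma 3 thus applies to $\Gamma_1$ and to $\Gamma_H$. The two colors it provides each cover almost all of $\Gamma_1$, so they are the same color $\varsigma$.

At most $4E_H^2$ cells of $\Gamma_H$ have another color. At most $2E_1H$ cells of $\Gamma_1\setminus\Gamma_H$ do, since each row has fewer than $H$ cells there. Pairs in equal or adjacent intervals make up a fraction $O(1/K)$. Altogether, the fraction of pairs with $g^1_e\ne\varsigma$ is
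$$O\Big(\frac{E_H^2+E_1H}{K^2}+V_1+\frac1K\Big)=\tilde O_P(r^{-7/12}).$$
Pairs with $g^1_e=0$ are mismatched, so $\varsigma\ne0$ with probability tending to one. By (6), the same bound holds for $g^2$ with the same sign. ∎

### A.4 Proof of Theorem 3

**Part (1).** We proceed in four steps. Choose $\mathcal N\subseteq U$ with one element for each attained value of $(\lceil ru_a\rceil)_{a\in A}$. Then $|\mathcal N|\le\lceil r\rceil^m$, and every $u\in U$ is within $1/r$ of an element of $\mathcal N$ in every coordinate.

**Step 1: a first error bound.** Fix $u\in U$ and put $\eta=u-\theta$. For a ballot $a_1\succ\dots\succ a_k$, let $T=\sum_j(k-j)\eta_{a_j}$. With subscripts indicating the true ranking,
$$\mathbb E_uT-\mathbb E_\theta T=k\operatorname{avg}_a\eta_a\big(\mu(u_a)-\mu(\theta_a)+O(1/m)\big)\ge c\|\eta\|_2^2-C\|\eta\|_2/m.$$
Under both laws, $\mathbb ET^2\lesssim\|\eta\|_2^2$. By Cauchy–Schwarz, the Hellinger distance between the two ballot laws is at least $c\|\eta\|_2-C/m$. So if $\|\eta\|_2^2\ge1/r$, then
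$$\mathbb E_\theta\, e^{(L(u)-L(\theta))/2}\le e^{-cn\|\eta\|_2^2}.$$

Replacing $q$ by $p$, or moving to the nearby point of $\mathcal N$, changes a log-likelihood by $O(n/r)=O(m)$. Hence every maximizer $\hat u$ of $L^q$ is within $1/r$ of some $u\in\mathcal N$ with $L(u)-L(\theta)\ge-Cm$. Markov's inequality and a union bound show that, with probability at least $1-e^{-m}$, every maximizer satisfies
$$\|\hat u-\theta\|_2^2\lesssim\log r/r.\tag{7}$$

**Step 2: a uniform linear approximation.** Let $S_a(t;u)$ be $\partial L/\partial u_a$, evaluated at $u$ with its $a$th coordinate replaced by $t$. We claim that, with probability at least $1-e^{-m}$, all $u\in U$ and $\mathbf t\in[0,1]^m$ satisfy
$$\operatorname{avg}_a\Big|\frac{S_a(t_a;u)}r-I(\theta_a)(\xi_a-t_a)\Big|\le C_0\Big(\frac{\log r}r+\|u-\theta\|_2^2+\|\mathbf t-\theta\|_2^2\Big).\tag{8}$$

We first compute means. Let $\mathbf b$ be the random tuple of competitors of $a$. Since $\sum_\omega\partial_tp_\omega=0$,
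$$\frac{\mathbb ES_a(t;u)}r=\mathbb E_{\mathbf b}\sum_\omega\big(p_\omega(\theta_a,\theta_{\mathbf b})-p_\omega(t,u_{\mathbf b})\big)\,\partial_t\log p_\omega(t,u_{\mathbf b}).$$
Taylor expansion at $(\theta_a,\theta_{\mathbf b})$ turns the right side into
$$-I(\theta_a)(t-\theta_a)-\operatorname{avg}_bJ_a(\theta_b)\eta_b+O\big((t-\theta_a)^2+\|\eta\|_2^2+1/m\big),$$
where
$$J_a(x)=\sum_{l=1}^{k-1}\int\sum_\omega\big(\partial_{s_l}p_\omega\,\partial_t\log p_\omega\big)(\theta_a,s)\Big|_{s_l=x}\,ds_{-l}.$$
The functions $J_a$ are uniformly Lipschitz. Let $G_a$ be an antiderivative of $J_a$. Because $u$ is a rearrangement of $\theta$,
$$0=\operatorname{avg}_b\big(G_a(u_b)-G_a(\theta_b)\big)=\operatorname{avg}_bJ_a(\theta_b)\eta_b+O(\|\eta\|_2^2).$$
So the term involving $J_a$ is absorbed by the error term.

Next we bound fluctuations. Fix $u\in\mathcal N$, a vector $\mathbf t$ with coordinates in $\frac1r\mathbb Z\cap[0,1]$, and signs $z\in\{-1,1\}^m$. There are at most $r^{3m}$ such triples. The quantity $\sum_az_a(S_a(t_a;u)-S_a)$ is a sum of $n$ independent bounded terms, one per ballot. Its variance is $O(n(\|\eta\|_2^2+\|\mathbf t-\theta\|_2^2))$. By Bernstein's inequality, with probability at least $1-r^{-4m}$ it exceeds its mean by at most
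$$Cn\big(\|\eta\|_2^2+\|\mathbf t-\theta\|_2^2\big)+Cm\log r.$$
Take a union bound, maximize over $z$, and divide by $rm$. Together with the formula for the means, this proves (8) for these $u$ and $\mathbf t$. Rounding general $u$ and $\mathbf t$ changes each side by $O(1/r)$.

**Step 3: the MLE almost sorts $\xi$.** With probability $1-O(r^4/m^2)$, no pair appears in four ballots. Assume this, along with (7) and (8). These three events fail with total probability $O(1/m)$. Fix a maximizer $\hat u$ and define
$$\epsilon_a=\max_{t\in[0,1]}\Big\{\Big|\frac{S_a(t;\hat u)}r-I(\theta_a)(\xi_a-t)\Big|-C_0(t-\theta_a)^2\Big\}\ge0.$$
Applying (8) at the maximizing values of $t$ gives $\operatorname{avg}_a\epsilon_a\lesssim\log r/r$. Since $I$ is Lipschitz, for every $t$,
$$S_a(t;\hat u)/r=I(t)(\xi_a-t)+O\big(\epsilon_a+(t-\theta_a)^2+(\xi_a-\theta_a)^2\big).\tag{9}$$
For a large constant $C_1$, put
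$$\lambda_a=C_1\big(\epsilon_a+(\hat u_a-\theta_a)^2+(\xi_a-\theta_a)^2+\deg(a)/r^2+1/r\big).$$
We claim that
$$\hat u_a>\hat u_b\quad\Longrightarrow\quad\xi_b-\xi_a\le\lambda_a+\lambda_b.\tag{10}$$

Write $x=\hat u_a$ and $y=\hat u_b$. We may assume $\xi_b>\xi_a$, so that $x-y\le|\hat u_a-\xi_a|+|\hat u_b-\xi_b|$. Exchanging the two coordinates cannot increase $L^q$. Integrate along the path $(y,x)\to(y,y)\to(x,y)$ to get
$$0\le\int_y^x\big(S_a(t;\hat u)-S_b(t;\hat u)\big)\,dt+C(x-y)^2+\frac{\deg(a)+\deg(b)}r(x-y).$$
The middle term accounts for the at most three ballots containing both alternatives. The last term accounts for the difference between $q$ and $p$. Divide by $r(x-y)$ and insert (9). The main term is at most $-c(\xi_b-\xi_a)$. All other terms are $O((\lambda_a+\lambda_b)/C_1)$. This proves (10).

Let $\zeta$ be the rearrangement of $\xi$ that is ordered like $\hat u$. For any level $t$, the sets $\{a:\zeta_a>t\ge\xi_a\}$ and $\{b:\xi_b>t\ge\zeta_b\}$ have equal size. Each member of the first is above each member of the second in $\hat u$. By (10), one of the two sets lies inside $\{a:|\xi_a-t|\le\lambda_a\}$. Integrating over $t$ gives
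$$\|\zeta-\xi\|_1\le4\operatorname{avg}_a\lambda_a\lesssim\log r/r+\|\xi-\theta\|_2^2.\tag{11}$$

**Step 4: the values of $\xi$ are nearly uniform.** Let $\hat G$ be the empirical distribution function of $\xi$, and let $G$ be that of the uniform law on $[0,1]$. Then
$$\|\zeta-\hat u\|_1\le\int_{\mathbb R}|\hat G-G|+1/m.$$
Replacing one ballot changes at most $2k$ coordinates of $\xi$. By the Efron–Stein inequality, $\operatorname{Var}\hat G(x)\lesssim r/m\le r^{-2}$. For $x\notin[0,1]$, the difference $\hat G(x)-G(x)$ has a fixed sign. Therefore
$$\mathbb E\int|\hat G-G|\le\int|\mathbb E\hat G-G|+O(1/r).$$

We use the mean central limit theorem (Goldstein, 2010). It states that for independent centered variables with total variance one, the $L^1$ distance between the distribution function of their sum and the standard normal one is at most the sum of their third absolute moments. Apply it to each $S_a$. It follows that $\mathbb E\hat G$ is within $O(1/r)$ in $L^1$ of the distribution function of $T+s(T)Z$. Here $s(t)=(rI(t))^{-1/2}$, $T$ is uniform on $[0,1]$, and $Z$ is an independent standard normal.

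Fix $x\in[0,1]$ and condition on $Z$. The events $T+s(T)Z\le x$ and $T\le x-s(x)Z$ can differ only if $|T-x|\lesssim|Z|/\sqrt r$. In that case $|s(T)-s(x)||Z|\lesssim Z^2/r$, so their probabilities differ by $O(Z^2/r)$. The second event has probability exactly $x-s(x)Z$ unless $x$ is within $O(|Z|/\sqrt r)$ of an endpoint. There the error is $O(|Z|/\sqrt r)$. Since $\mathbb EZ=0$, the integrated error over $[0,1]$ is $O(1/r)$. The contribution from outside $[0,1]$ is $\mathbb E\operatorname{dist}(T+s(T)Z,[0,1])=O(1/r)$.

Thus $\mathbb E\int|\hat G-G|=O(1/r)$. Combine this with (11) and $\mathbb E\|\xi-\theta\|_2^2=O(1/r)$. The exceptional event contributes $O(1/m)$, because $\|\xi-\theta\|_1\lesssim\operatorname{avg}_a\deg(a)/r=1$ always. This proves part (1).

**Part (2).** We first record a counting bound. Let $u\in U$, $v\in\mathbb R^m$ and $\delta\ge0$. If $u_a-u_b>\delta$ and $v_a\le v_b$, then one endpoint $i\in\{a,b\}$ has $|v_i-u_i|\ge(u_a-u_b)/2$. Each $i$ serves in this way for at most $4m|v_i-u_i|$ pairs. So the fraction of such pairs is
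$$O\big(\operatorname{avg}_i|v_i-u_i|\,\mathbf 1[|v_i-u_i|>\delta/2]\big).\tag{12}$$
In particular, $d(v,u)\lesssim\|v-u\|_1$.

We now prove
$$\mathbb E\operatorname{avg}_e|w_e|\,\mathbf 1[(f_q)_e(X)\,w_e\le0]=\tilde O(1/r).\tag{13}$$
This suffices, since $\operatorname{Ex}(f_q)$ is at most the sum of these averages for the two halves. Let $v$ be the average of the maximizers of $L^q$. By part (1), $\mathbb E\|v-\xi\|_1=\tilde O(1/r)$.

Suppose that $e=\{a,b\}$ has gap $\delta\le\delta_0$ and is counted in (13). Then $\ell_e(v_a-v_b)\le0$, so
$$|w_e|\le|\ell_e|\le|\ell_e-r\delta I(\theta_a)(v_a-v_b)|.$$
By Lemma 2(c), these pairs contribute at most a constant times
$$\delta_0(\sqrt r\,\delta_0^2+r\delta_0^3)+r\delta_0^2\,\mathbb E\|v-\xi\|_1=\tilde O(1/r).$$

A counted pair with gap above $\delta_0$ has $w_e\le0$ or $v_a\le v_b$. The first case is covered by (3). By (12) with $u=\theta$, the second contributes at most a constant times
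$$\mathbb E\|v-\xi\|_1+\operatorname{avg}_a\mathbb E\big[|\xi_a-\theta_a|\,\mathbf 1[|\xi_a-\theta_a|>\delta_0/4]\big].$$
The event in the last term has probability $O(e^{-c\log^2r})$ by Bernstein's inequality. That term is therefore $O(1/r)$ by Cauchy–Schwarz. ∎

### A.5 Proofs of Theorem 4 and Corollary 2

**Part (1).** The split drawn in Step 2 of Algorithm 1 is uniform and independent of $X$. Given $X$ and $\mathcal S$, the expected disagreement of any rule $f$ on this split is $D(f)$. Since $D(\hat f)\le D(f_q)$, estimate (2) and Theorem 3 give
$$\mathbb E\operatorname{Ex}(\hat f)\le\mathbb E\operatorname{Ex}(f_q)+O(1/r)=\tilde O(1/r).\tag{14}$$
Theorem 2 therefore applies with $f^*=f_q$ and provides a sign $\varsigma$.

Let $\xi^j$ be the vector $\xi$ for the half $X^j$, and let $\hat u^j$ maximize $L^p$ on that half. By Theorem 3(1) and (12), both $f_q(X^j)$ and $f_p(X^j)$ are within $\tilde O_P(1/r)$ of $\hat u^j$. This proves the claim about the halves.

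We have $\rho(Y)_a=(m+1+\sum_{b\ne a}Y_{ab})/(2m)$, so $\|\rho(Y)-u\|_1\le d(Y,u)$ for $u\in U$. Hence
$$\|\rho(\varsigma\hat f(X^j))-\xi^j\|_1=\tilde O_P(r^{-7/12}).$$
The scores $S_a$ add over ballots, so $n\xi=n_1\xi^1+n_2\xi^2$ exactly. The vector $\bar v=\sum_j(n_j/n)\rho(\varsigma\hat f(X^j))$ is thus within $\tilde O_P(r^{-7/12})$ of $\xi$ in $\|\cdot\|_1$. Applying Theorem 3(1) and (12) to the full profile gives $d(\bar v,f_p(X))=\tilde O_P(r^{-7/12})$.

It remains to check the orientation. The vector $v$ in Step 2 of the algorithm equals $\varsigma\bar v$ plus a constant, and $\sum_aB_a=0$. So it suffices to show that $\sum_a\bar v_aB_a>0$ with probability tending to one. By the law of large numbers,
$$\frac1n\sum_a\theta_aB_a\to k\int_0^1t\Big(\mu(t)-\frac{k-1}2\Big)dt.$$
The limit is positive because $\mu$ is strictly increasing with mean $(k-1)/2$. Also $\|\bar v-\theta\|_2=o_P(1)$, as both vectors are bounded and $\|\bar v-\theta\|_1=o_P(1)$. Since $\|B\|_2=O_P(r)$, replacing $\theta$ by $\bar v$ changes the sum by $o_P(n)$.

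**Part (2).** For a neutral $f$, Lemma 1 with $\varphi_e=f_e$ gives
$$d(f(X),\theta)=\operatorname{avg}_e\frac{1-f_e(X)w_e}2+O_P(1/r).$$
The average is at least $R_0=\operatorname{avg}_e(1-|w_e|)/2$. For $f=f_p$, it exceeds $R_0$ by $\tilde O_P(1/r)$, by (13). In view of part (1), it suffices to show that $\sqrt rR_0\to\kappa$ in probability.

Conditioning on $\{X,\tau_eX\}$ shows that
$$\pi_e:=\mathbb E\frac{1-|w_e|}2=\Pr[\ell_e<0]+\tfrac12\Pr[\ell_e=0].$$
Let $\Phi$ be the standard normal distribution function. If $\theta_a\to t$ and $\sqrt r\,\delta\to x>0$, then Lemma 2(b) and the central limit theorem give $\pi_e\to\Phi(-x\sqrt{I(t)/2})$. Lemma 2(a) gives $\pi_e\le e^{-cr\delta^2}$. By dominated convergence,
$$\sqrt r\,\mathbb ER_0\to2\int_0^1\!\!\int_0^\infty\Phi\big(-x\sqrt{I(t)/2}\big)\,dx\,dt=\kappa.$$
Replacing one ballot changes $w_e$ for only an $O(1/m)$ fraction of pairs. So the Efron–Stein inequality gives $\operatorname{Var}R_0\lesssim r/m=o(1/r)$.

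**Part (3).** Condition on a split with $|n_1/n-1/2|\le n^{-1/3}$. The other splits have probability $o(1/r)$. Then $\mathbb ED_0=\operatorname{avg}_e(\pi^1_e+\pi^2_e-2\pi^1_e\pi^2_e)$, where $\pi^j_e$ is $\pi_e$ for the half $X^j$. As above, $\operatorname{Var}D_0=o(1/r)$ and
$$\sqrt r\,\mathbb ED_0\to2\int_0^1\!\!\int_0^\infty2\,\Phi\Big(\frac{x\sqrt{I(t)}}2\Big)\Phi\Big(-\frac{x\sqrt{I(t)}}2\Big)\,dx\,dt=2\kappa.$$
Here we used $\int_{\mathbb R}\Phi(1-\Phi)=1/\sqrt\pi$. By (2) and (14), $\sqrt r\,d(\hat f(X^1),\hat f(X^2))\to2\kappa$ in $L^1$. Its conditional expectation $\sqrt r\,D(\hat f)$ has the same limit. ∎

**Proof of Corollary 2.** Consider all twice continuously differentiable noise models $q$ for which $\log q$ and its partial derivatives of order at most two are bounded by $\log r$. This class contains any fixed smooth $p$ once $r$ is large.

For each such $q$, record $\log q$ and its first partial derivatives on a grid of mesh $c/(r\log r)$, rounded to multiples of $1/(3r)$. For small enough $c=c(k)$, two models with the same record are close. The number of records is at most $\exp(O((r\log r)^k\log r))$, which is at most $\exp(r^{k+1})$ for large $r$.

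Let $F_{k,r}$ contain $f_q$ for one model $q$ with each attained record. If $r\le m^{1/(k+6)}$, then $r^{k+1}\le m/(r^4\log m)$ for large $m$. ∎

### A.6 Proof of Theorem 5

Fix a pair $e=\{a,b\}$ that is adjacent in the true ranking, with $a$ above $b$. Group the possible ballots into classes $o=\{\sigma,\tau_e\sigma\}$. Suppose that the profile has $n_o$ ballots in class $o$, of which $y_o$ put $b$ above $a$. The two ballots in a class have probability ratio $\phi$. So almost surely $y_o/n_o\to\alpha$, and $n_o/n$ has a positive limit.

All probabilities below are over the split. Let $Z_o$ count the ballots of class $o$ that either favor $a$ and go to the first half, or favor $b$ and go to the second. The $Z_o$ are independent $\operatorname{Bin}(n_o,1/2)$ variables. Within class $o$, the first half favors $a$ by the margin $Z_o-y_o$. By Stirling's formula,
$$\Pr[Z_o=j]=\exp\big(-n_o(\log2-h(j/n_o))+O(\log n)\big).\tag{15}$$

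**Part (1).** By (15), the event that $Z_o=y_o$ for all $o$ has probability $e^{-n(\beta+o(1))}$. On this event, the multiset of ballots in the first half is invariant under $\tau_e$. Every anonymous and neutral rule then ties $a$ and $b$ on that half, which costs a positive constant.

**Part (2).** Exchanging any correctly ordered pair in a ballot adds at least one inversion. So each pair is misordered with probability at most $\alpha$. If $y<n/2$ voters misorder a pair, then a given half lacks a strict majority for the correct order with probability
$$\Pr[\operatorname{Bin}(n,1/2)\le y]\le e^{-n(\log2-h(y/n))}\le e^{-n(\beta-o(1))}.$$
When all majorities are strictly correct in both halves, Kemeny's rule returns the truth on both. A union bound and part (1) prove the claim.

**Part (3).** We perturb the event in part (1), as Berker et al. do in their proof of plurality-shuffling consistency. For a scoring rule, let $\lambda_o\ge0$ be the score difference between the two places occupied by $a$ and $b$ in class $o$. Some class $o_1$ has $\lambda_{o_1}=1$. Since $(s_1-s_2)+(s_2-s_m)=1$, some other class $o_2$ has $\lambda_{o_2}\le1/2$.

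Let $t=\lfloor\eta n\rfloor$ for a small $\eta>0$. Consider the event
$$Z_{o_1}=y_{o_1}-t,\qquad Z_{o_2}=y_{o_2}+2t,\qquad Z_o=y_o\ \text{ for all other }o.$$
On this event, the score of $a$ minus that of $b$ in the first half is $\sum_o\lambda_o(Z_o-y_o)\le0$. In the full profile the difference is positive, so it is positive in the second half. The pair $e$ therefore costs a positive constant.

By (15), the event has probability
$$\exp\big(-n(\beta-\eta h'(\alpha)+O(\eta^2)+o(1))\big).$$
Here $h'(\alpha)=\log(1/\phi)>0$, and there are finitely many choices of $(o_1,o_2)$. So there is $c>0$ such that, for large $n$, every positional scoring rule has $D\ge e^{-n(\beta-c)}$. Comparing with part (2) completes the proof. ∎
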